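\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{ithm}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Zp}{{\Z_p}}
\newcommand{\Qp}{{\Q_p}}
\newcommand{\Zpbar}{{\overline{\Z}_p}}
\newcommand{\Qpbar}{{\overline{\Q}_p}}
\newcommand{\Fpbar}{{\overline{\F}_p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\Ghat}{\widehat{G}}
\newcommand{\That}{\widehat{T}}
\newcommand{\Mhat}{\widehat{M}}
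\newcommand{\LG}{{{}^{L}G}}
\newcommand{\LM}{{{}^{L}M}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\semis}{\mathrm{ss}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\res}{res}

\title[Reduction mod $p$ and Wach modules]{Reduction modulo $p$ of crystalline Galois representations via Wach modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhatt, Gee and Kisin have shown that the inertial weights of the mod~$p$ reduction of a crystalline representation of $\Gal(\Qpbar/\Qp)$ are strongly linked to its Hodge--Tate weights. We give a short proof of their theorem, for all primes, all weights, and $L$-parameters of all unramified reductive groups. It uses neither prismatic methods nor the geometry of affine Grassmannians. We join the Wach module to its Frobenius pullback by a gallery, and use one element of the cyclotomic Galois group to show that, modulo~$p$, this gallery folds only along walls of the $p$-dilated affine Weyl group.
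\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsubsection*{The main theorem}
Fix a prime $p$, and let $I_\Qp$ be the inertia subgroup of $\Gal_\Qp=\Gal(\Qpbar/\Qp)$. The weight part of Serre's conjecture leads one to ask how the Hodge--Tate weights of a crystalline representation constrain its reduction modulo~$p$. For weights in an interval of length~$p$, such a constraint was proved by Bartlett \cite{Bar}. Bhatt, Gee and Kisin recently found one which holds in all weights \cite[Thm.~1.2]{BGK}. The purpose of this paper is to give a simpler proof of it.

\begin{ithm}[Theorem~\ref{thm:main}]\label{ithm}
If $\rho:\Gal_\Qp\to\GL_n(\Zpbar)$ is crystalline with Hodge--Tate weights $\mu$, then $\rhobar^{\semis}|_{I_\Qp}\cong\tau(\lambda,w)$ for some dominant $\lambda\uparrow\mu$ and some $w\in S_n$.
\end{ithm}

Here $\uparrow$ is the strong linkage order (Section~\ref{ss:uparrow}), and $\tau(\lambda,w)$ is an explicit sum of powers of fundamental characters (Section~\ref{ss:tame}). The cyclotomic character has weight $-1$. We prove the theorem in its full form \cite[Thm.~5.5.1]{BGK}, in which $\GL_n$ is replaced by the $L$-group of any unramified connected reductive group.

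\subsubsection*{Wach modules}
Crystallinity enters through the existence of the Wach module $N$ of $\rho$ \cite{Ber}. After taking invariants under $\F_p^\times$, this is a module over a power series ring in one variable $u$, and $\varphi^*N$ and $N$ agree away from the point $u=p$. It carries an action of an element $\sigma$ of $\Gal_\Qp$ with cyclotomic character $1+p$. This element fixes the two points $u=0$ and $u=p$. It acts trivially on the fibre of $N$ at the first, and its action on the fibre at the second records the Hodge--Tate weights. Modulo~$p$ the two points collide, so the Hodge--Tate weights control the action of $\sigma$ modulo $u^2$.

\subsubsection*{Galleries}
We apply this observation to each alcove of a minimal gallery from $\varphi^*N$ to $N$, in the affine building at $u=p$. We reduce the gallery modulo~$p$, and retract it onto an apartment from an alcove on which $\sigma$ is suitably triangular. The action of $\sigma$ modulo $u^2$ attaches a \emph{residue} to each alcove. At a fold two consecutive residues must agree, and this happens only at walls whose level is divisible by~$p$. Folding along such walls moves the endpoint down in the order $\uparrow$. The result is Proposition~\ref{prop:key}, which we prove with matrices, so that no knowledge of buildings is required.

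For example, if $n=2$ and $\mu=(h,0)$, we have a path of length $h$ in a tree, and its image can turn back only after $p,2p,\dots$ steps. When $p<h\le 2p$ this leaves the two possibilities $\lambda=(h,0)$ and $\lambda=(p,h-p)$.

It remains to choose the alcove from which to retract. The valuations of the periods of $\rhobar^{\semis}$ provide a choice for which the endpoint describes $\rhobar^{\semis}|_{I_\Qp}$.

\subsubsection*{Earlier work}
The proof in \cite{BGK} has three parts. The first constructs a $\mu_p$-equivariant lift of the mod~$p$ Breuil--Kisin module, using prismatic $F$-crystals and the prismatization of $\Zp$. The second determines the closure relations in the $\mu_p$-fixed locus of the affine Grassmannian, using work of Riche--Williamson, integral Schubert varieties, and Wang's theorem on the Bruhat order. The third degenerates the mod~$p$ module twice. The argument below needs none of these, and uses no result of \cite{BGK}. It does not recover the structural results of that paper on Breuil--Kisin modules, such as their $\mu_p$-equivariance.

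Several ideas are borrowed. The Iwahori subgroup attached to the fixed point $e$ of Frobenius, used in Section~\ref{ss:proof}, comes from Chen--Nie \cite{CN}, and its application to this problem from \cite[\S5.5]{BGK}. Lemma~\ref{lem:irred} is due to Lin \cite{Lin}. Our residues are a form of the eigenvalues of the mod~$p$ Sen operator (compare \cite[\S3.9]{BL}). That operator underlies Gee and Kisin's congruence between the Hodge--Tate weights and the elementary divisors of Frobenius modulo~$p$; see \cite{BGK,GaoLiu,Pham}. The passage to $\F_p^\times$-invariants goes back to Fontaine \cite{Fon}. Folded galleries are a standard tool for loop groups \cite{GL,PRS}. Affine quotients are used to reduce structure groups in \cite{CTS}.

\subsection{A brief guide to the paper}
Section~\ref{sec:galleries} is group theory, and ends with Proposition~\ref{prop:key}. Section~\ref{sec:wach} extracts from the Wach module the matrices to which that proposition applies. Section~\ref{sec:inertial} chooses the alcove and proves the main theorem.

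\section{Folded galleries in loop groups}\label{sec:galleries}
In this section $G$ is a split connected reductive group over $\Zp$, with a split maximal torus and a Borel subgroup $T\subset B$, and Weyl group $W$. We write $X_*=X_*(T)$, and $\nu_\dom$ for the dominant element of the orbit $W\nu$.

\subsection{The \texorpdfstring{$\uparrow$}{uparrow} order}\label{ss:uparrow}
For a root $\alpha$ and $n\in\Z$, the hyperplane $\langle\alpha,y\rangle=n$ in $X_*\otimes\mathbf R$ is a \emph{wall}, with reflection $s_{\alpha,n}(y)=y-(\langle\alpha,y\rangle-n)\alpha^\vee$. We call it a \emph{$p$-wall} if $p\mid n$. The reflections in $p$-walls generate a group $W_p$, which permutes the $p$-walls. A point on no wall is \emph{generic}, and the connected components of the set of generic points are \emph{alcoves}. Let $\Delta$ be the alcove on which $0<\alpha<1$ for all positive roots~$\alpha$. The reflections in its walls are called \emph{simple}. Put $\Wt=X_*\rtimes W$.

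The order $\uparrow$ on $X_*$ is generated by the relations
\[
\nu\uparrow s_{\alpha,pn}(\nu)\qquad\text{for $\alpha>0$ and $\langle\alpha,\nu\rangle\le pn$.}
\]
Taking $n=0$ repeatedly gives $\nu\uparrow\nu_\dom$. Also $\nu\uparrow\nu+p\alpha^\vee$ for $\alpha>0$: choose $n$ with $p(n-1)\le\langle\alpha,\nu\rangle\le pn$, and apply $s_{\alpha,pn}$ followed by $s_{\alpha,p(n+1)}$.

\begin{lem}\label{lem:reflect}
Let $\nu\in X_*$, and let $s$ be the reflection in a $p$-wall which meets the segment $[0,\nu]$. Then $s(\nu)_\dom\uparrow\nu_\dom$.
\end{lem}
\begin{proof}
Moving $\nu$ and the wall by an element of $W$, we may assume that $s(\nu)$ is dominant. Write $s=s_{\alpha,pn}$ with $\alpha>0$. If $n>0$ then $\langle\alpha,\nu\rangle\ge pn$, so $s(\nu)\uparrow\nu\uparrow\nu_\dom$. If $n\le0$ then $s(\nu)\uparrow s(\nu)-pn\alpha^\vee=s_{\alpha,0}(\nu)\uparrow\nu_\dom$.
\end{proof}

Let $s_1\cdots s_\ell$ be a reduced word in the simple reflections, and put $w_i=s_1\cdots s_i$. The alcoves $w_i\Delta$, for $0\le i\le\ell$, form a gallery which crosses no wall twice. Let $H_i$ be the wall crossed at step $i$; its reflection is $t_i=w_{i-1}w_i^{-1}$. For $S\subset\{1,\dots,\ell\}$, let $w_S$ be the product of the word with the letters indexed by $S$ omitted. The next lemma is a variant of the subword property of the Bruhat order.

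\begin{lem}\label{lem:fold}
Suppose that $H_i$ is a $p$-wall for every $i\in S$. Then we have $w_S(\eta)_\dom\uparrow w_\ell(\eta)_\dom$ for every $\eta\in X_*\cap\overline\Delta$.
\end{lem}
\begin{proof}
This is trivial for $S=\emptyset$. Otherwise we use descending induction on $i=\min S$. Put $S'=S\smallsetminus\{i\}$, so that $w_S=t_iw_{S'}$. If $H_i$ separates $\Delta$ from $w_{S'}\Delta$, then it meets $[0,w_{S'}(\eta)]$, and we conclude by Lemma~\ref{lem:reflect} and the statement for $S'$.

If not, let $w'_j$ be the product of the $s_m$ with $m\le j$ and $m\notin S'$; note that $w'_j\in W_pw_j$. The gallery $(w'_j\Delta)$ crosses $H_i$ for the first time at step $i$, so it crosses back at some step $j>i$ with $j\notin S'$. Then $H_j$ is a $W_p$-translate of $H_i$, hence a $p$-wall, and $w_S=t_iw_{S'}=w_{S'\cup\{j\}}$. The inductive hypothesis applies to $S'\cup\{j\}$.
\end{proof}

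\subsection{Loop groups}\label{ss:loop}
Let $F/\Qp$ be a finite extension, with ring of integers $\cO$ and residue field $k$. Put $\gS=\cO[[u]]$ and $E=u-p$. Fix a continuous $\cO$-algebra automorphism $\sigma$ of $\gS$ such that
\begin{equation}\label{eq:sigma}
\sigma(E)=\varepsilon E,\qquad \varepsilon\equiv1+u\pmod{uE}.
\end{equation}
Then $\sigma$ is trivial modulo $uE$. It acts compatibly on $\gS[1/E]$, on $F((E))$, and on $k((E))=k((u))$. We have $\gS[1/E]\cap F[[E]]=\gS$. A bar denotes reduction from $\gS[1/E]$ to $k((u))$.

For points of $G$ over any of these rings, define a right action by
\[
C*g=g^{-1}C\sigma(g).
\]
Choose representatives $\dot w\in G(\Zp)$ of the elements of $W$, and represent the element $v:y\mapsto\nu+wy$ of $\Wt$ by $\dot v=E^\nu\dot w$, where $x^\nu$ means $\nu(x)$. Then
\begin{equation}\label{eq:starv}
C*\dot v=(\dot v^{-1}C\dot v)\,\varepsilon^{-v^{-1}(0)}.
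\end{equation}

Let $x_\alpha$ be the root homomorphisms of a Chevalley system, and let $\kappa$ be $F$ or $k$. For generic $y$, the Iwahori subgroup $\cI_y\subset G(\kappa((E)))$ is generated by $T(\kappa[[E]])$ and the $x_\alpha(f)$ with $\val(f)>\langle\alpha,y\rangle$. We have $\dot v\cI_y\dot v^{-1}=\cI_{v(y)}$. Fix $o\in\Delta$ and put $\cI=\cI_o$; this is the preimage in $G(\kappa[[E]])$ of the opposite Borel subgroup $B^-(\kappa)$.

Write a simple reflection as $s=s_{\alpha,n}$ with $\alpha<n$ on $\Delta$. Let $\iota_s:\SL_2\to G$ be the homomorphism over $\Zp[E^{\pm1}]$ which sends the upper and lower elementary matrices with entry $c$ to $x_\alpha(cE^n)$ and $x_{-\alpha}(cE^{-n})$. It maps the upper triangular subgroup of $\SL_2(\kappa)$ into $\cI$. We use the following standard facts \cite{IM}, where $y,z$ are generic and $s$ is simple:
\begin{gather}
G(\kappa((E)))=\coprod_{v\in\Wt}\cI_y\dot v\cI_z=\coprod_{\nu\in X_*}\cI_yE^\nu G(\kappa[[E]]),\label{eq:bruhat}\\
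\cI\cup\cI\dot s\cI=\iota_s(\SL_2(\kappa))\,\cI,\qquad
\cI_y\dot v\cI\dot s\cI\subset\cI_y\dot v\cI\cup\cI_y\dot v\dot s\cI.\label{eq:tits}
\end{gather}
From now on $\cI_y$ and $\cI$ refer to $\kappa=k$, and we write $\cI_F$ for $\cI$ when $\kappa=F$.

\subsection{Residues}\label{ss:residues}
Let $T_m$ be the kernel of $T(k[[u]])\to T(k[u]/u^m)$. For generic $y$, let $\cJ_y$ be the group generated by $T_2$ and the $x_\alpha(f)$ with $\val(f)>1+\langle\alpha,y\rangle$. It is the Moy--Prasad subgroup of depth $1+$, and is normal in $\cI_y$ \cite[\S2]{MP}.

\begin{defn}
An element $C\in G(k((u)))$ is \emph{triangular at $y$} if $C\in t\cJ_y$ for some $t\in T_1$. Its \emph{residue} $\res(C)\in X_*\otimes k$ is then defined by
\[
\psi(t)\equiv1-\langle\psi,\res(C)\rangle u\pmod{u^2}\qquad\text{for all }\psi\in X^*(T).
\]
\end{defn}

The residue depends only on $C$, and not on $t$ or $y$. To see this, embed $G$ in $\GL_n$ so that $T$ is diagonal, with weights $\psi_1,\dots,\psi_n$; these generate $X^*(T)$. The matrices $A$ with $\val(A_{ab})>1+\langle\psi_a-\psi_b,y\rangle$ for all $a,b$ are closed under sums and products. They include $j-1$ for each generator $j$ of $\cJ_y$, and hence for each $j\in\cJ_y$. So the diagonal entries of $C$ are congruent to the $\psi_a(t)$ modulo $u^2$.

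\begin{lem}\label{lem:residue}
Suppose that $C$ is triangular at $y$.
\begin{enumerate}
\item If $g\in\cI_y$, then $C*g$ is triangular at $y$, with the same residue.
\item If $g\in\cI_y\dot v\cI_z$ and $C*g$ is triangular at $z$, then $\res(C*g)=v^{-1}(\res(C))$, for the affine action of $\Wt$ on $X_*\otimes k$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:sigma} we have $\val(\sigma(f)-f)\ge\val(f)+1$ for $f\in k((u))$, and $\sigma$ is trivial on $k[u]/u^2$. Checking on generators, we see that $\sigma$ acts trivially on $\cI_y/\cJ_y$, and that the image of $T_1$ in this quotient is central. This proves~(1). For~(2), we apply~(1) at both $y$ and $z$ to reduce to the case $g=\dot v$. Then \eqref{eq:starv} shows that $C*\dot v$ is triangular at $v^{-1}(y)$ with residue $v^{-1}(\res(C))$, and the residue does not depend on the point.
\end{proof}

\subsection{Reducing a gallery modulo \texorpdfstring{$p$}{p}}
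The following proposition is the heart of the proof.

\begin{prop}\label{prop:key}
Let $X\in G(\gS[1/E])$ and $C,C'\in G(\gS)$ satisfy $C*X=C'$ and $C'\equiv1\pmod{uE}$. Suppose that $\overline C$ is triangular at a generic point $y$, and that
\[
X\in G(F[[E]])\,E^\mu\,G(F[[E]]),\qquad \overline X\in\cI_y\,u^\lambda\,G(k[[u]]),
\]
with $\mu$ dominant. Then $\lambda_\dom\uparrow\mu$.
\end{prop}
\begin{proof}
Until the last step we assume that no coroot lies in $pX_*$. This holds if $p>2$, or if the derived group of $G$ is simply connected.

\emph{Step 1: the gallery.} Write $X^{-1}\in bE^\nu G(F[[E]])$ with $b\in\cI_F$, so that $-\nu\in W\mu$. The points of the segment $[o,\nu)$ close to $\nu$ lie in an alcove $\widetilde w\Delta$, where $\widetilde w\in\Wt$ and $\widetilde w(0)=\nu$. Write $\widetilde w=s_1\cdots s_\ell\,\delta$, where the word is reduced and $\delta\Delta=\Delta$, and define $w_i,H_i,t_i$ as in Section~\ref{ss:uparrow}. For each root $\alpha$ put $m_\alpha=\max(1,\langle\alpha,\nu\rangle)$. The inequality $\alpha<m_\alpha$ holds on $[o,\nu)$, so it holds at both ends of the gallery. Hence
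\begin{equation}\label{eq:convex}
\alpha<m_\alpha\ \text{ on }w_i\Delta\qquad(0\le i\le\ell).
\end{equation}
Every element of $\SL_2(F)$ is the product of an element of $\SL_2(\cO)$ and an upper triangular matrix. By \eqref{eq:tits} we can therefore choose $h_0=1,h_1,\dots,h_\ell\in G(\gS[1/E])$ inductively so that
\[
h_i\in b\dot w_i\cI_F,\qquad h_{i-1}^{-1}h_i\in\iota_{s_i}(\SL_2(\cO)).
\]

\emph{Step 2: its residues.} Put $C_i=C'*h_i$ and $\theta_i=w_i^{-1}(0)\in X_*$. We claim that $\overline C_i$ is triangular at $o$, and that its residue is the image of $\theta_i$.

We first work at $u=p$. The element $D=C'*b$ is congruent to $1$ modulo $E$. Since $C'*X^{-1}=C$ lies in $G(F[[E]])$, so does $E^{-\nu}DE^\nu$. Factor $D=D^-D^0D^+$ in the big cell of a system of positive roots for which $\nu$ is dominant. The three factors are congruent to $1$ modulo $E$. The conjugate $E^{-\nu}D^-D^0E^\nu$ is integral, and hence so is $E^{-\nu}D^+E^\nu$. It follows that $D^-$ and $D^+$ are products of elements $x_\alpha(f)$ with $\val(f)\ge m_\alpha$. By \eqref{eq:convex}, $\dot w_i^{-1}D\dot w_i$ lies in the kernel of the projection $\cI_F\to T(F)$. This projection is a $\sigma$-invariant homomorphism, so \eqref{eq:starv} shows that $C_i$ lies in $\cI_F$ and projects to $(1+p)^{-\theta_i}$. In particular $C_i\in G(\gS)$.

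At $u=0$ we have $C_i(0)=h_i(0)^{-1}C'(0)h_i(0)=1$. As $\gS$ is local, $C_i$ lies in the big cell:
\[
C_i=\prod_{\alpha<0}x_\alpha(f_\alpha)\cdot t\cdot\prod_{\alpha>0}x_\alpha(f_\alpha),\qquad f_\alpha\in\gS,\quad t\in T(\gS).
\]
Every $f_\alpha$ vanishes at $u=0$, and those with $\alpha>0$ also vanish at $u=p$. Moreover $t$ agrees with $(1+u)^{-\theta_i}$ at both points. An element of $\gS$ which vanishes at both points is divisible by $uE$, so its reduction is divisible by $u^2$. This proves the claim.

\emph{Step 3: its folds.} Define $v_i\in\Wt$ by $\overline X\,\overline h_i\in\cI_y\dot v_i\cI$. By \eqref{eq:tits}, $v_i$ is either $v_{i-1}s_i$ or $v_{i-1}$. Let $S$ be the set of $i$ for which $v_i=v_{i-1}$, so that $v_0^{-1}v_\ell=w_S$. Since $C_i=C*(Xh_i)$, Step~2 and Lemma~\ref{lem:residue} give
\[
\theta_i=v_i^{-1}(\res(\overline C))\quad\text{in }X_*\otimes k.
\]
For $i\in S$ we deduce that $\theta_i\equiv\theta_{i-1}\pmod{pX_*}$, that is, $t_i(0)\in pX_*$. If $t_i=s_{\alpha,n}$ then $t_i(0)=n\alpha^\vee$, so $p\mid n$ and $H_i$ is a $p$-wall.

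Put $\eta=\delta(0)\in\overline\Delta$. The element $Xh_\ell\dot\delta$ lies in $G(F[[E]])$, hence in $G(\gS)$, so $v_\ell(\eta)=0$ by \eqref{eq:bruhat}. Likewise $v_0(0)=\lambda$. Thus $w_S(\eta)=v_0^{-1}(0)\in W(-\lambda)$, while $w_\ell(\eta)=\nu\in W(-\mu)$. Lemma~\ref{lem:fold} gives $(-\lambda)_\dom\uparrow(-\mu)_\dom$. The negative of the longest element of $W$ permutes the positive roots, and so preserves $\uparrow$. Applying it gives $\lambda_\dom\uparrow\mu$.

\emph{Step 4: the remaining groups when $p=2$.} Choose a central extension $\widetilde G\to G$ by a split torus $Z$, such that the derived group of $\widetilde G$ is simply connected; one can take $\widetilde G=G_{\mathrm{sc}}\rtimes T$. Since $\gS[1/E]$ is factorial, $X$ lifts to $\widetilde X\in\widetilde G(\gS[1/E])$. Since $Z(\gS)\to Z(\gS/uE)$ is surjective, $C'$ lifts to $\widetilde C'\in\widetilde G(\gS)$ with $\widetilde C'\equiv1\pmod{uE}$. Then $\widetilde C=\widetilde C'*\widetilde X^{-1}$ lifts $C$, so it lies in $E^\zeta\widetilde G(\gS)$ for some $\zeta\in X_*(Z)$. Every character of $\widetilde G$ sends $\widetilde C$ into $\gS^\times$, so $\zeta=0$. Also $\widetilde C(0)=1$. The reduction of $\widetilde C$ has the form $zc$, with $z\in Z(k((u)))$ and $c$ triangular at a lift of $y$. Comparing diagonal entries as in Section~\ref{ss:residues} gives $z\equiv1\pmod u$, so $zc$ is triangular too. The case already proved now applies to $\widetilde G$, and its conclusion projects to $\lambda_\dom\uparrow\mu$.
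\end{proof}

\section{Wach modules of crystalline \texorpdfstring{$L$}{L}-parameters}\label{sec:wach}

\subsection{Notation: the cyclotomic tower}\label{ss:cyclo}
Let $\bC$ be the completion of $\Qpbar$, let $\bC^\flat$ be its tilt, and let $\vartheta:W(\cO_{\bC^\flat})\to\cO_\bC$ be Fontaine's map. Let $\chi$ be the cyclotomic character and $\varphi_0$ the Witt vector Frobenius. Put $q=[(\zeta_p,\zeta_{p^2},\dots)]$, so that $\vartheta(q)=\zeta_p$, $\varphi_0(q)=q^p$, and $g(q)=q^{\chi(g)}$ for $g\in\Gal_\Qp$. Set
\[
u=\prod_{a\in\mu_{p-1}(\Zp)}(1-q^a),\qquad E=u-p,\qquad \Gal_\infty=\chi^{-1}(\mu_{p-1}(\Zp)).
\]
Since $u$ is a unit multiple of $(q-1)^{p-1}$, the ring of $\Gal_\infty$-invariants of $\Zp[[q-1]]$ is $\Zp[[u]]$. The function $u$ takes the value $0$ at $q=1$ and the value $p$ at $q=\zeta_p$. By Weierstrass preparation, $E$ is a unit multiple of $(q^p-1)/(q-1)$.

Let $\bE$ be the separable closure of $\F_p((u))$ in $\bC^\flat$, let $\bA\subset W(\bC^\flat)$ be Fontaine's Cohen ring of $\bE$, containing $q$, and put $\bA^+=\bA\cap W(\cO_{\bC^\flat})$. These are the images under $\varphi_0^{-1}$ of the rings with the same names in \cite{Ber}. The standard valuation on $\bC^\flat$ has $\val(u)=1$. The theory of the field of norms identifies $\Gal_\infty$ with $\Gal(\bE/\F_p((u)))$. For a finite field $k\subset\Fpbar$, the invariants of $\Gal_{k((u))}=\Gal(\bE/k((u)))$ in $\bA^+$ are $W(k)[[u]]$. See \cite{Fon} for these facts.

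Choose an element $\sigma$ of wild inertia with $\chi(\sigma)=1+p$, and a geometric Frobenius element $\Fr\in\Gal_\Qp$ with $\chi(\Fr)=1$. Put $\varphi=\varphi_0\circ\Fr$. This map is $W(\Fpbar)$-linear, and sends $q$ to $q^p$.

\begin{lem}\label{lem:ring}
The automorphism $\sigma$ satisfies \eqref{eq:sigma}, and $uE$ divides $\varphi(u)$.
\end{lem}
\begin{proof}
An element of $\Zp[[u]]$ is divisible by $uE$ if it vanishes at $q=1$ and at $q=\zeta_p$. This applies to $\varphi(u)$. It also applies to $\varepsilon-1-u$, since $\varepsilon=E(q^{1+p})/E(q)$ takes the value $1$ at $q=1$ and, by l'H\^opital's rule, the value $1+p$ at $q=\zeta_p$.
\end{proof}

We use the following theorem of Berger, which builds on work of Wach and Colmez. See \cite[Prop.~II.1.1, Thm.~III.3.1, Prop.~III.4.2]{Ber}; the case of arbitrary weights follows from that of non-negative weights by twisting.

\begin{thm}\label{thm:berger}
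Let $V$ be a stable $\Zp$-lattice in a crystalline representation of $\Gal_\Qp$. There is a finite free $\Zp[[q-1]]$-submodule $N\subset(\bA\otimes_\Zp V)^{\ker\chi}$, functorial in $V$, such that:
\begin{enumerate}
\item $\Gal_\Qp$ preserves $N$, and acts trivially on $N/(q-1)N$;
\item $\varphi_0$ induces an isomorphism $(\varphi_0^*N)[1/E]\cong N[1/E]$;
\item $\bA^+[1/u]\otimes_{\Zp[[q-1]]}N=\bA^+[1/u]\otimes_\Zp V$.
\end{enumerate}
\end{thm}

\subsection{\texorpdfstring{$L$}{L}-groups}
Let $\LG=\Ghat\rtimes\Gal(L/\Qp)$, where $\Ghat$ is split connected reductive over $\Zp$, the extension $L/\Qp$ is finite unramified, and the action preserves a split maximal torus $\That$ and a Borel subgroup containing it. We apply the notation of Section~\ref{sec:galleries} to $\Ghat$. Let $\gamma\in\Gal(L/\Qp)$ be the image of $\Fr$, and write $g^\gamma=\gamma g\gamma^{-1}$.

An \emph{$L$-parameter} is a continuous homomorphism from $\Gal_\Qp$ to the points of $\LG$ which lifts the projection to $\Gal(L/\Qp)$. Two parameters are \emph{equivalent} if they are $\Ghat$-conjugate. A parameter $\rho$ with values in $\LG(\Zpbar)$ is \emph{crystalline} if it is so in a faithful representation. Its Hodge--Tate cocharacter is the dominant $\mu$ with the following property: for each representation $r$ of $\Ghat$, the Hodge--Tate weights of $r\circ\rho|_{\Gal_L}$ at the inclusion $L\subset\Qpbar$ are the $\langle\psi,\mu\rangle$, for $\psi$ running over the weights of $r$.

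Such a $\rho$ takes values in $\LG(\cO)$ for some finite extension $F\subset\Qpbar$ of $L$, which we are free to enlarge. Put $R=\bA^+[1/u]\otimes_{W(k)}\cO$. This is a subring of the discrete valuation ring $\bA\otimes_{W(k)}\cO$, on which $\varphi$ and $\Gal_{W(k)[1/p]}$ act $\cO$-linearly.

\begin{defn}\label{def:frame}
A \emph{frame} of $\rho$ is an element $\Pi\in\Ghat(R)$ with $\rho(g)g(\Pi)=\Pi$ for all $g\in\Gal_{k((u))}$. Its \emph{matrices} are
\[
X(\Pi)=\Pi^{-1}\rho(\Fr)\varphi(\Pi)\gamma^{-1},\qquad C(\Pi)=\Pi^{-1}\rho(\sigma)\sigma(\Pi).
\]
For a parameter with values in $\LG(k)$ we make the same definitions, with $\bE$ in place of $R$.
\end{defn}

Two frames differ by right multiplication by an element $g$ of $\Ghat(\gS[1/u])$, or of $\Ghat(k((u)))$ in the second case, and
\begin{equation}\label{eq:change}
X(\Pi g)=g^{-1}X(\Pi)\varphi(g)^\gamma,\qquad C(\Pi g)=C(\Pi)*g.
\end{equation}

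\begin{prop}\label{prop:wach}
Let $\rho$ be a crystalline $L$-parameter with Hodge--Tate cocharacter $\mu$. After enlarging $F$, there is a frame $\Pi$ of $\rho$ whose matrices $X,C$ satisfy:
\begin{enumerate}
\item $X\in\Ghat(\gS[1/E])$, $C\in\Ghat(\gS)$, and $C\equiv1\pmod u$;
\item $C*X=\varphi(C)^\gamma\equiv1\pmod{uE}$;
\item $X\in\Ghat(F[[E]])\,E^\mu\,\Ghat(F[[E]])$.
\end{enumerate}
The same then holds for $\Pi g$, for any $g\in\Ghat(\gS)$.
\end{prop}
\begin{proof}
Choose a closed embedding $\LG\subset\GL_n$ over $\cO$, and apply Theorem~\ref{thm:berger} to $V=\cO^n$. The module $N$ is free over $\cO[[q-1]]$, because $N/(q-1)N$ is free over $\cO$. Averaging over $\mu_{p-1}(\Zp)$ gives a basis fixed by $\Gal_\infty$. In this basis $\varphi_0$ has a matrix $P\in\GL_n(\gS[1/E])$, and each $g\in\Gal_\Qp$ has a matrix $C_g\in\GL_n(\gS)$ which is congruent to $1$ modulo $u$ and depends only on $\chi(g)$. Let $\Pi\in\GL_n(R)$ have the images of the basis vectors as its columns. Then
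\[
\rho(\Fr)\varphi(\Pi)=\Pi P,\qquad \rho(g)g(\Pi)=\Pi C_g\quad(g\in\Gal_{W(k)[1/p]}).
\]

We claim that the basis can be chosen so that $\Pi\in\Ghat(R)$. The quotient of $\GL_n$ by a reductive subgroup scheme is affine \cite[Thms.~9.4.1, 9.7.5]{Alp}. Dividing further by a finite group, we see that $Q=\LG\backslash\GL_n$ is affine. Any function on $Q$ is an entry of a row vector $f$ of such functions satisfying $f(xx')=f(x)r(x')$, for some representation $r$ of $\GL_n$ over $\cO$. Then
\[
g(f(\Pi))=f(\rho(g)^{-1}\Pi C_g)=f(\Pi)\,r(C_g).
\]
Taking $g\in\Gal_{k((u))}$ shows that $f(\Pi)$ has entries in $\gS[1/u]$. If it had a pole of order $j>0$ at $u=0$, then taking $g=\sigma$ and comparing leading coefficients would give $(1+p)^{-(p-1)j}=1$. So the image of $\Pi$ in $Q(R)$ lies in $Q(\gS)$. As $\GL_n\to Q$ is smooth and surjective, after enlarging $F$ this point lifts to some $x\in\GL_n(\gS)$, and $\Pi x^{-1}\in\LG(R)$. Since $R$ is a domain, a further multiplication by a power of $\gamma$ proves the claim.

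Now $\Pi$ is a frame with $X=P\gamma^{-1}$ and $C=C_\sigma$, so (1) holds. The equality in~(2) says that $\sigma$ commutes with $\varphi_0$, and the congruence follows from Lemma~\ref{lem:ring}.

For (3), write $X=g_1E^\nu g_2$ with $g_1,g_2\in\Ghat(F[[E]])$ and $\nu$ dominant. By~(2), the element $D=C*(g_1E^\nu)$ is congruent to $1$ modulo $E$. By \eqref{eq:starv}, $C*g_1$ is conjugate to $D\varepsilon^{-\nu}$. Let $r$ be a representation of $\Ghat$. Comparing characteristic polynomials modulo $E$, we find that the eigenvalues of $r(C(p))$ are the $(1+p)^{-\langle\psi,\nu\rangle}$, for $\psi$ running over the weights of $r$. On the other hand, $\vartheta$ extends to a $\Gal_F$-equivariant map $R\to\bC$ sending $u$ to $p$. So $r(\vartheta(\Pi))$ gives a basis of the semilinear representation $\bC\otimes_F(r\circ\rho|_{\Gal_F})$ in which $g$ acts by $r(C_g(p))$. The Sen operator \cite{Sen} is therefore $\log r(C(p))/\log(1+p)$. Its eigenvalues are the negatives of the Hodge--Tate weights, so these weights are the $\langle\psi,\nu\rangle$. As $r$ was arbitrary, $\nu=\mu$.

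The last assertion follows from \eqref{eq:change}.
\end{proof}

\section{Inertial weights}\label{sec:inertial}

\subsection{Semisimple parameters}\label{ss:tame}
A $\gamma$-stable set of simple roots determines a standard parabolic subgroup $U\rtimes\LM$ of $\LG$, with unipotent radical $U$ and standard Levi subgroup $\LM=\Mhat\rtimes\Gal(L/\Qp)$. An $L$-parameter over $\Fpbar$ is \emph{irreducible} if no equivalent parameter factors through a proper standard parabolic subgroup. To form the semisimplification $\rhobar^\semis$ of a parameter $\rhobar$, one conjugates $\rhobar$ into a standard parabolic subgroup which is minimal for this property, and projects to $\LM$. The result is irreducible as a parameter for $\LM$.

The following lemma is in \cite{Lin}. We include a proof.

\begin{lem}\label{lem:irred}
Let $\rbar:\Gal_\Qp\to\LM(\Fpbar)$ be irreducible. After conjugation by $\Mhat(\Fpbar)$, we have $\rbar(I_\Qp)\subset\That(\Fpbar)$, no root of $\Mhat$ is trivial on $\rbar(I_\Qp)$, and $\rbar(\Fr)\in\That(\Fpbar)\dot w\gamma$ for some $w$ in the Weyl group $W_{\Mhat}$.
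\end{lem}
\begin{proof}
Let $V\ne1$ be a subgroup of the unipotent radical of a Borel subgroup of $\Mhat$. By \cite[Prop.~3.1]{BT}, some proper parabolic subgroup of $\Mhat$ is stable under all automorphisms preserving $V$. If $m\gamma$ normalizes a standard parabolic subgroup of $\Mhat$, with $m\in\Mhat$, then that subgroup is $\gamma$-stable and contains $m$. So irreducibility implies that the image of $\rbar$ normalizes no such $V$.

The image of wild inertia is a finite $p$-group, which lies in the unipotent radical of a Borel subgroup by Sylow's theorem. It is therefore trivial. Thus $\rbar(I_\Qp)$ is cyclic of order prime to $p$, and we may conjugate it into $\That$. Its connected centralizer $Z$ in $\Mhat$ is reductive and normalized by $\rbar(\Fr)$. Every automorphism of $Z$ preserves a Borel subgroup \cite[Thm.~7.2]{Ste}, so the image of $\rbar$ normalizes the unipotent radical of one. This radical must be trivial, so $Z=\That$, and the lemma follows.
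\end{proof}

Let $\omega_d:I_\Qp\to\overline{\F}_p^\times$ be the fundamental character given by the action on a $(p^d-1)$-th root of $p$. For $\lambda\in X_*(\That)$ and $w\in W$, choose $d\ge1$ with $(w\gamma)^d=1$. The equation
\begin{equation}\label{eq:e}
e=\lambda+pw\gamma e
\end{equation}
has a unique solution $e\in X_*(\That)\otimes\Q$, given by $(p^d-1)e=-\sum_{i=0}^{d-1}(pw\gamma)^i\lambda$. As in \cite{BGK}, we put
\[
\tau(\lambda,w)=\omega_d^{(p^d-1)e}:I_\Qp\to\That(\Fpbar).
\]

\begin{lem}\label{lem:torus}
Let $\rbar$ be an $L$-parameter with $\rbar(I_\Qp)\subset\That(k)$ and $\rbar(\Fr)\in\That(k)\dot w\gamma$. Let $\Pi\in\That(\bE)$ be a frame of $\rbar$, put $e=-\val(\Pi)\in X_*(\That)\otimes\Q$, and define $\lambda$ by \eqref{eq:e}. Then $\lambda\in X_*(\That)$, and
\[
X(\Pi)\in\That(k[[u]])\,u^\lambda\dot w,\qquad \rbar|_{I_\Qp}=\tau(\lambda,w),\qquad C(\Pi)\in\That_1.
\]
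\end{lem}
\begin{proof}
Since $\Fr$ and $\sigma$ normalize $\Gal_{k((u))}$, the elements $X(\Pi)\dot w^{-1}$ and $C(\Pi)$ lie in $\That(k((u)))$. The first has valuation $e-pw\gamma e=\lambda$, which gives the claims on $\lambda$ and $X(\Pi)$.

If $x\in\bC^\flat$ has valuation $m/(p^d-1)$ with $m\in\Z$, and $g\in I_\Qp$, then $g(x)/x$ reduces to $\omega_d(g)^m$. Hence $\Pi g(\Pi)^{-1}$ reduces to $\tau(\lambda,w)(g)$. For $g\in I_\Qp\cap\Gal_\infty$ this element equals $\rbar(g)$, and such $g$ surject onto tame inertia. So $\rbar|_{I_\Qp}=\tau(\lambda,w)$. Taking $g=\sigma$ shows that $C(\Pi)$ reduces to $1$.
\end{proof}

The theorem of \cite{BGK} is phrased using the Kummer tower $\Qp(\pi^{1/p^\infty})$ of a uniformizer $\pi$ of $\Qp$. Its field of norms is $\F_p((u))$ with $u=\pi^\flat$, which again has valuation~$1$. Taking $\Gal_\infty$ to be the absolute Galois group of this tower, and $\Fr\in\Gal_\infty$, we can define frames of $\rbar$ and their matrices $X(\Pi)$ as in Definition~\ref{def:frame}. We call these \emph{Kummer frames}. They are the trivializations of the \'etale $\varphi$-module $M(\rbar)$, and $M(\rbar)\sim x$ means that $x$ is the matrix of Frobenius in some trivialization. The assertions of Lemma~\ref{lem:torus} which do not involve $C(\Pi)$ hold for Kummer frames, with the same proof.

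\subsection{Proof of the main theorem}\label{ss:proof}

\begin{thm}\label{thm:main}
Let $\rho:\Gal_\Qp\to\LG(\Zpbar)$ be a crystalline $L$-parameter with Hodge--Tate cocharacter $\mu$. There are $\lambda\in X_*(\That)$, $w\in W$ and $t\in\That(\Fpbar)$ such that
\[
\lambda_\dom\uparrow\mu,\qquad \rhobar^\semis|_{I_\Qp}\cong\tau(\lambda,w),\qquad M(\rhobar^\semis)\sim tu^\lambda\dot w.
\]
One may require in addition either one of the following:
\begin{enumerate}
\item $\lambda$ is dominant;
\item $\rhobar^\semis$ is equivalent to an irreducible parameter for a standard Levi subgroup $\LM$, with $w\in W_{\Mhat}$ and $\lambda$ dominant for $\Mhat$.
\end{enumerate}
If $\LG=\Ghat$ one may require both, provided that $\Mhat$ is allowed to be any Levi subgroup containing $\That$.
\end{thm}
\begin{proof}
Conjugating $\rho$, we may assume that $\rhobar$ takes values in a standard parabolic subgroup $U\rtimes\LM$, and that its projection $\rbar=\rhobar^\semis$ to $\LM$ is as in Lemma~\ref{lem:irred}. This fixes $w\in W_{\Mhat}$. Take $F$ large enough for Proposition~\ref{prop:wach} to give a frame $\Pi$, and for $k$ to contain $\F_{p^d}$, where $(w\gamma)^d=1$. Write $K=k((u))$.

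\emph{Step 1: a second frame.} We have $\rhobar(\Gal_K)\subset(U\That)(k)$. The group $U\That$ is split solvable, so by the additive and multiplicative forms of Hilbert's Theorem~90, $\rhobar$ has a frame $\Pi'\in(U\That)(\bE)$. Its image in $\That(\bE)$ is a frame of $\rbar$; let $e$ and $\lambda$ be as in Lemma~\ref{lem:torus}. Then $\rbar|_{I_\Qp}=\tau(\lambda,w)$, and
\begin{equation}\label{eq:second}
X(\Pi')\in n_1\That(k[[u]])\,u^\lambda\dot w,\qquad C(\Pi')\in n_2\That_1,\qquad n_1,n_2\in U(K).
\end{equation}
A root $\alpha$ with $\langle\alpha,e\rangle\in\Z$ is trivial on the image of $\tau(\lambda,w)$. So $e$ is generic for $\Mhat$, and defines an Iwahori subgroup $\cI^M_e$ of $\Mhat(K)$.

Write $\overline\Pi=\Pi'g$ with $g\in\Ghat(K)$. By the Iwasawa decomposition and \eqref{eq:bruhat} for $\Mhat$,
\[
g=nu^aj\,g_0,\qquad n\in U(K),\quad a\in X_*(\That),\quad j\in\cI^M_{e-a},\quad g_0\in\Ghat(k[[u]]).
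\]
Multiply $\Pi$ by a lift of $g_0^{-1}$ to $\Ghat(\gS)$. Replace $\Pi'$ by $\Pi'nu^a$, which replaces $e$ by $e-a$, and redefine $\lambda,n_1,n_2$ accordingly. We then have
\[
\overline\Pi=\Pi'j,\qquad j\in\cI^M_e.
\]

\emph{Step 2: the alcove.} Choose a cocharacter $\xi$ which is orthogonal to the roots of $\Mhat$ and negative on the roots of $U$. For a suitable large real number $c$, the point $y=e+c\xi$ is generic for $\Ghat$, and $n_1,n_2\in\cJ_y$. Also $\cI^M_e\subset\cI_y$. Let $X,C$ be the matrices of $\Pi$. By \eqref{eq:second} and Lemma~\ref{lem:residue}(1), $\overline C=C(\Pi')*j$ is triangular at~$y$.

The homomorphism $h\mapsto(u^\lambda\dot w)\varphi(h)^\gamma(u^\lambda\dot w)^{-1}$ maps $\cI^M_e$ into itself. Indeed, it preserves $\That(k[[u]])$, and it sends $x_\alpha(f)$ to an element $x_\beta(f')$, where $\beta=w\gamma\alpha$ and, by \eqref{eq:e},
\[
\val(f')-\langle\beta,e\rangle=p\val(f)+\langle\beta,\lambda-e\rangle=p\bigl(\val(f)-\langle\alpha,e\rangle\bigr).
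\]
Therefore $\overline X=j^{-1}X(\Pi')\varphi(j)^\gamma$ lies in $\cI_yu^\lambda\dot w$. Together with Lemma~\ref{lem:ring} and Proposition~\ref{prop:wach}, this verifies the hypotheses of Proposition~\ref{prop:key}. We conclude that $\lambda_\dom\uparrow\mu$.

\emph{Step 3: the remaining assertions.} We have $\rbar|_{I_\Qp}=\tau(\lambda,w)$ and $\rbar(\Fr)\in\That(k)\dot w\gamma$. For $v\in W$, these two properties are preserved on replacing $(\rbar,\lambda,w)$ by $(\dot v^{-1}\rbar\dot v,\,v^{-1}\lambda,\,v^{-1}wv^\gamma)$. A suitable $v\in W$ gives~(1), and a suitable $v\in W_{\Mhat}$ gives~(2). If $\LG=\Ghat$, the first choice gives both, for the Levi subgroup $\dot v^{-1}\Mhat\dot v$.

Finally, having made any of these choices, take a Kummer frame $\Pi''$ of $\rbar$ with values in $\That$, using Hilbert's Theorem~90. Let $e''$ and $\lambda''$ be its invariants from Lemma~\ref{lem:torus}, and let $e$ be the solution of \eqref{eq:e}. Then $\tau(\lambda'',w)=\tau(\lambda,w)$. Since $\omega_d$ has order $p^d-1$, this means that $e''-e\in X_*(\That)$. After multiplying $\Pi''$ by $u^{e''-e}$, we have $X(\Pi'')=tt'u^\lambda\dot w$ with $t\in\That(k)$ and $t'\in\That_1$. Multiplying $\Pi''$ by the convergent product $\prod_{i\ge0}(w\gamma\varphi)^i(t')$ removes the factor $t'$. Hence $M(\rhobar^\semis)\sim tu^\lambda\dot w$.
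\end{proof}

The version of the theorem over unramified extensions of $\Qp$, and the upper bound on the set of Serre weights, are formal consequences of Theorem~\ref{thm:main}; see \cite[\S\S5.6, 6.3]{BGK}.

\begin{thebibliography}{BGK26}

\bibitem[Alp14]{Alp} J.~Alper, \emph{Adequate moduli spaces and geometrically reductive group schemes}, Algebr. Geom. \textbf{1} (2014), 489--531.

\bibitem[Bar20]{Bar} R.~Bartlett, \emph{Inertial and Hodge--Tate weights of crystalline representations}, Math. Ann. \textbf{376} (2020), 645--681.

\bibitem[Ber04]{Ber} L.~Berger, \emph{Limites de repr\'esentations cristallines}, Compos. Math. \textbf{140} (2004), 1473--1498.

\bibitem[BGK26]{BGK} B.~Bhatt, T.~Gee and M.~Kisin, \emph{Reduction modulo $p$ of crystalline Galois representations via $\mu_p$-equivariance}, arXiv:2607.08660.

\bibitem[BL22]{BL} B.~Bhatt and J.~Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

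\bibitem[BT71]{BT} A.~Borel and J.~Tits, \emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs.~I}, Invent. Math. \textbf{12} (1971), 95--104.

\bibitem[CN22]{CN} M.~Chen and S.~Nie, \emph{Connectedness of Kisin varieties associated to absolutely irreducible Galois representations}, J. Reine Angew. Math. \textbf{785} (2022), 31--54.

\bibitem[CS79]{CTS} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{Fibr\'es quadratiques et composantes connexes r\'eelles}, Math. Ann. \textbf{244} (1979), 105--134.

\bibitem[Fon90]{Fon} J.-M.~Fontaine, \emph{Repr\'esentations $p$-adiques des corps locaux.~I}, The Grothendieck Festschrift, Vol.~II, Birkh\"auser, 1990, 249--309.

\bibitem[GL24]{GaoLiu} H.~Gao and T.~Liu, \emph{Integral filtered Sen theory and applications}, arXiv:2411.11084.

\bibitem[GL05]{GL} S.~Gaussent and P.~Littelmann, \emph{LS galleries, the path model, and MV cycles}, Duke Math.~J. \textbf{127} (2005), 35--88.

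\bibitem[IM65]{IM} N.~Iwahori and H.~Matsumoto, \emph{On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES \textbf{25} (1965), 5--48.

\bibitem[Lin23]{Lin} Z.~Lin, \emph{A Deligne--Lusztig type correspondence for tame $p$-adic groups}, preprint, 2023.

\bibitem[MP94]{MP} A.~Moy and G.~Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. \textbf{116} (1994), 393--408.

\bibitem[PRS09]{PRS} J.~Parkinson, A.~Ram and C.~Schwer, \emph{Combinatorics in affine flag varieties}, J.~Algebra \textbf{321} (2009), 3469--3493.

\bibitem[Pha24]{Pham} D.~Pham, \emph{Prismatic $F$-gauges and a result of T.~Liu}, arXiv:2411.04069.

\bibitem[Sen80]{Sen} S.~Sen, \emph{Continuous cohomology and $p$-adic Galois representations}, Invent. Math. \textbf{62} (1980), 89--116.

\bibitem[Ste68]{Ste} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

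\end{thebibliography}
\end{document}
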